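\documentclass[12pt,a4paper]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm,enumerate,hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\rr}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\cA}{\mathcal A}
\newcommand{\tA}{\widetilde{\mathcal A}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\ep}{\hfill\ensuremath{\Box}}

\numberwithin{equation}{section}

\title[Intertwinings via orthogonality]{Intertwinings of beta-Dyson Brownian motions via orthogonality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the theorem of Ramanan and Shkolnikov that the Dixon-Anderson kernel intertwines $\beta$-Dyson Brownian motions of consecutive dimensions for every $\beta>0$. The proof rests on one observation: neither the kernel nor its adjoint with respect to the Gaussian beta ensembles raises the degree of a symmetric polynomial. Jack polynomials are not used. The same argument covers $\beta$-Dyson Ornstein-Uhlenbeck processes.
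\end{abstract}

\maketitle

\section{Introduction}

Let $\beta>0$ and $\theta:=\beta/2$. The $N$-dimensional $\beta$-Dyson Brownian motion is the process in the chamber $\cW^{(N)}:=\{u\in\rr^N:u_1\le\cdots\le u_N\}$ that solves
\begin{equation}\label{eq:DBM}
\dd X_i(t)=\theta\sum_{j\neq i}\frac{\dd t}{X_i(t)-X_j(t)}+\dd B_i(t),\quad i=1,\ldots,N,
\end{equation}
with independent standard Brownian motions $B_1,\ldots,B_N$. From every starting point in $\cW^{(N)}$ there is a unique strong solution, each term of the drift being almost surely locally integrable in time \cite[Section 3]{CL}. Its transition operators are denoted by $P^{(N)}(t)$, $t\ge0$.

\medskip

For $\beta=1,2,4$ this process is the spectrum of a self-adjoint matrix with Brownian entries \cite{Dy}. A corner of such a matrix is a matrix of the same kind, which links the processes of different dimensions. The link takes the form of an intertwining of the semigroups. Warren \cite{Wa} derived it for $\beta=2$ from explicit transition densities and used it to build a multilevel interlacing process. Gorin and Shkolnikov \cite{GS} obtained it for $\beta\ge1$ as a limit of intertwinings of Markov chains, and Ramanan and Shkolnikov \cite{RS} proved it for all $\beta>0$.

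\medskip

The proof in \cite{RS} evaluates both sides of the intertwining of generators on Jack polynomials and compares the results. For this it imports the values of Jack polynomials at $(1,\ldots,1)$, two lowering formulas with generalized binomial coefficients \cite{BF}, and the integral formula of Okounkov and Olshanski \cite{OO}. The later work \cite{As}, \cite{KS} on Laguerre and Jacobi processes follows the same route. The purpose of this article is to show that, for Dyson Brownian motions, all of this can be replaced by counting degrees.

\medskip

Some notation is required for the statement. Put $\Delta(u):=\prod_{i<j}(u_j-u_i)$ and fix $k\ge1$. The letters $x$ and $y$ always denote points of $\cW^{(k+1)}$ and $\cW^{(k)}$, respectively, and $y\prec x$ means $x_1<y_1<x_2<\cdots<y_k<x_{k+1}$. For $x$ with distinct coordinates, the Dixon-Anderson kernel \cite{Di}, \cite{An} is
\begin{equation}\label{eq:DA}
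L^{(k)}(x,\dd y):=c_k\,\Delta(x)^{1-2\theta}\,\Delta(y)\prod_{i=1}^k\prod_{j=1}^{k+1}|y_i-x_j|^{\theta-1}\,\mathbf 1_{\{y\prec x\}}\,\dd y,
\end{equation}
where $c_k:=\Gamma((k+1)\theta)/\Gamma(\theta)^{k+1}$. It extends to all $x\in\cW^{(k+1)}$ by weak continuity (see Remark \ref{rmk:boundary}).

\begin{theorem}[{\cite[Theorem 1.1]{RS}}]\label{main_thm}
For all $\beta>0$ and $k\ge1$, the identity of stochastic kernels
\begin{equation}\label{eq:main}
L^{(k)}\,P^{(k)}(t)=P^{(k+1)}(t)\,L^{(k)},\quad t\ge0,
\end{equation}
holds at every point of $\cW^{(k+1)}$.
\end{theorem}

Adding the term $-\frac12X_i(t)\,\dd t$ to \eqref{eq:DBM} gives the $\beta$-Dyson Ornstein-Uhlenbeck process, which is also covered by \cite{CL}. We call its transition operators $Q^{(N)}(t)$, $t\ge0$, and recover the second result of \cite{RS} as well.

\begin{proposition}\label{prop_OU}
Theorem \ref{main_thm} remains true with $Q$ in place of $P$.
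\end{proposition}

The idea of the proof is as follows. The Ornstein-Uhlenbeck generator multiplies every orthogonal polynomial of degree $n$ of the Gaussian beta ensemble by $-n/2$, whatever the dimension. Since neither $L^{(k)}$ nor its adjoint raises degrees, $L^{(k)}$ sends orthogonal polynomials of degree $n$ to orthogonal polynomials of degree $n$. Hence it intertwines the Ornstein-Uhlenbeck generators. Since it commutes with dilations, the linear drift can then be dropped.

\begin{rmk}
The individual ingredients are classical, although we prove all of them. The two descriptions of the kernel in Lemma \ref{lem:coordinates} come from Dixon \cite{Di} and Anderson \cite{An}, and from Forrester and Rains \cite[Section 6]{FR}. That polynomial regression in both directions matches the orthogonal polynomials of two marginals is a standard principle for Lancaster distributions, see \cite[Section 3]{DKS} and \cite{Le}. The eigenvalue $-n/2$ is familiar from generalized Hermite polynomials \cite{BF}. The passage from generators to semigroups by the moment method follows the plan of \cite{RS}. What appears to be new is the derivation of the generator identity from these facts, in Step 1 of Section \ref{sec:main}.
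\end{rmk}

In Section \ref{sec:prelim} we show that the kernel and its adjoint do not raise degrees. Theorem \ref{main_thm} is proved in Section \ref{sec:main}, and Proposition \ref{prop_OU} in Section \ref{sec:OU}.

\section{Preliminaries on the Dixon-Anderson kernel}\label{sec:prelim}

From now on we abbreviate $L^{(k)}$ to $L$. The Gaussian beta ensemble $\mu^{(N)}$ is the probability measure on $\cW^{(N)}$ with density proportional to $\rho(u):=\Delta(u)^{2\theta}e^{-\|u\|^2/2}$. For $u\in\cW^{(N)}$ let
\[
p_u(z):=\prod_{i=1}^N(z-u_i),\qquad p_{u,i}(z):=\frac{p_u(z)}{z-u_i}.
\]
When $y\prec x$, the partial fraction expansions of $p_y/p_x$ and $p_x/p_y$ read
\begin{align}
p_y(z)&=\sum_{j=1}^{k+1}w_j\,p_{x,j}(z), & w_j&=\frac{p_y(x_j)}{p_x'(x_j)},\label{eq:down}\\
p_x(z)&=(z-\gamma)\,p_y(z)-\sum_{i=1}^k\xi_i\,p_{y,i}(z), & \xi_i&=-\frac{p_x(y_i)}{p_y'(y_i)},\label{eq:up}
\end{align}
with $\sum_jw_j=1$ and $\gamma\in\rr$. Let $e_r$ be the $r$-th elementary symmetric polynomial, with $e_0=1$ and with $e_r=0$ if $r$ is negative or exceeds the number of variables. Coefficient by coefficient, \eqref{eq:down} and \eqref{eq:up} say that
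\begin{align}
e_r(y)&=\sum_{j=1}^{k+1}w_j\,e_r(x\setminus x_j),\label{eq:down_e}\\
e_r(x)&=e_r(y)+\gamma\,e_{r-1}(y)-\sum_{i=1}^k\xi_i\,e_{r-2}(y\setminus y_i),\label{eq:up_e}
\end{align}
where $u\setminus u_i$ is $u$ without its $i$-th coordinate.

\begin{lemma}\label{lem:coordinates}
\begin{enumerate}[(a)]
\item If $x$ has distinct coordinates and $y$ has law $L(x,\cdot)$, then $w$ has the Dirichlet distribution with parameters $(\theta,\ldots,\theta)$.
\item If $(x,y)$ has law $\mu^{(k+1)}(\dd x)\,L(x,\dd y)$, then $y,\gamma,\xi_1,\ldots,\xi_k$ are independent, $y$ has law $\mu^{(k)}$, $\gamma$ is standard normal, and each $\xi_i$ has the Gamma$(\theta)$ distribution.
\end{enumerate}
\end{lemma}

\noindent\textbf{Proof.} We change variables from $y$ to $w$ at fixed $x$, and from $x$ to $(\gamma,\xi)$ at fixed $y$. The right-hand side of \eqref{eq:down} parametrizes all monic polynomials of degree $k$. By the intermediate value theorem, such a polynomial has real roots $y\prec x$ exactly when its sign at each $x_j$ is $(-1)^{k+1-j}$, that is, when all $w_j>0$. Likewise, the right-hand side of \eqref{eq:up} parametrizes all monic polynomials of degree $k+1$, and it has real roots $x\succ y$ exactly when its sign at each $y_i$ is $(-1)^{k+1-i}$, that is, when all $\xi_i>0$.

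One determinant gives all the Jacobians. For $u$ with distinct coordinates, the matrix whose columns are the coefficient vectors of $p_{u,1},\ldots,p_{u,N}$ has determinant $\pm\Delta(u)$. Indeed, multiplying it on the left by the Vandermonde matrix of $u$ gives the diagonal matrix with entries $p_u'(u_i)$, and $\prod_i|p_u'(u_i)|=\Delta(u)^2$. Write $\dd p_u$ for Lebesgue measure on the non-leading coefficients of $p_u$. As $\partial p_u/\partial u_i=-p_{u,i}$, we have $\dd p_u=\Delta(u)\,\dd u$. The same determinant appears in the affine parametrizations \eqref{eq:down} and \eqref{eq:up}, because the coefficient of $z^k$ is $\sum_jw_j$ in the first and $-\gamma-e_1(y)$ in the second. Thus
\[
\Delta(y)\,\dd y=\dd p_y=\Delta(x)\,\dd w_1\cdots\dd w_k,\qquad
\Delta(x)\,\dd x=\dd p_x=\Delta(y)\,\dd\gamma\,\dd\xi.
\]
Moreover, the formulas for $w_j$ and $\xi_i$, and \eqref{eq:up_e} with $\|\cdot\|^2=e_1^2-2e_2$, give
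\[
\prod_{i,j}|y_i-x_j|=\Delta(x)^2\prod_jw_j=\Delta(y)^2\prod_i\xi_i,\qquad
\|x\|^2=\|y\|^2+\gamma^2+2\sum_i\xi_i.
\]
Substitution into \eqref{eq:DA} yields
\begin{align*}
L(x,\dd y)&=c_k\prod_{j=1}^{k+1}w_j^{\theta-1}\,\dd w_1\cdots\dd w_k,\\
\rho(x)\,\dd x\;L(x,\dd y)&=c_k\,\rho(y)\,\dd y\;e^{-\gamma^2/2}\,\dd\gamma\;\prod_{i=1}^k\xi_i^{\theta-1}e^{-\xi_i}\,\dd\xi_i,
\end{align*}
which are the two assertions. \ep

\begin{rmk}\label{rmk:boundary}
By part (a), $L(x,\cdot)$ is the law of the ordered roots of $\sum_jw_j\,p_{x,j}$ for a Dirichlet vector $w$. Roots of monic polynomials depend continuously on the coefficients, so this description provides the weakly continuous extension of $L$ to all of $\cW^{(k+1)}$, as in \cite{AN}, \cite{KS}. Both \eqref{eq:down_e} and the inequalities $x_i\le y_i\le x_{i+1}$ continue to hold.
\end{rmk}

Let $\cS^{(N)}$ be the space of real symmetric polynomials in $N$ variables and $\cS^{(N)}_n$ the subspace of those of degree at most $n$, with $\cS^{(N)}_{-1}:=\{0\}$. For $(x,y)$ as in Lemma \ref{lem:coordinates}(b), set $L^*g(y):=\E[g(x)\mid y]$. If $\langle\cdot,\cdot\rangle_N$ denotes the inner product of $L^2(\mu^{(N)})$, then
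\begin{equation}\label{eq:adjoint}
\langle Lf,g\rangle_{k+1}=\E[f(y)\,g(x)]=\langle f,L^*g\rangle_k,\quad f\in\cS^{(k)},\ g\in\cS^{(k+1)}.
\end{equation}

\begin{proposition}\label{prop:degree}
\begin{enumerate}[(a)]
\item If $f\in\cS^{(k)}$ is homogeneous of degree $n$, then $Lf$ belongs to $\cS^{(k+1)}$ and is homogeneous of degree $n$.
\item If $g\in\cS^{(k+1)}_n$, then $L^*g\in\cS^{(k)}_n$.
\end{enumerate}
\end{proposition}

\noindent\textbf{Proof.} It is enough to treat products $e_{r_1}\cdots e_{r_m}$ with $r_1+\cdots+r_m=n$, since these span the homogeneous symmetric polynomials of degree $n$. By \eqref{eq:down_e}, $f(y)$ is then a polynomial in $(x,w)$ which is homogeneous of degree $n$ in $x$ and invariant under permutations of the pairs $(x_j,w_j)$. The law of $w$ is exchangeable and does not depend on $x$, so averaging over $w$ gives (a). By \eqref{eq:up_e}, $g(x)$ is a polynomial in $(y,\gamma,\xi)$ which has degree at most $n$ in $y$ and is invariant under permutations of the pairs $(y_i,\xi_i)$. Averaging over $(\gamma,\xi)$ according to Lemma \ref{lem:coordinates}(b) gives (b). \ep

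\section{Proof of Theorem \ref{main_thm}}\label{sec:main}

On symmetric functions of $N$ variables, consider the operators
\[
\cA f:=\frac12\sum_{i}\partial_i^2f+\theta\sum_{i<j}\frac{\partial_if-\partial_jf}{u_i-u_j},\qquad
\cE f:=\sum_iu_i\,\partial_if,\qquad \tA:=\cA-\frac12\,\cE.
\]
The first is the generator of \eqref{eq:DBM} and the last is the Ornstein-Uhlenbeck generator. We add a superscript when the dimension matters. For $f\in\cS^{(N)}$, the polynomial $\partial_if-\partial_jf$ vanishes on $\{u_i=u_j\}$ and is therefore divisible by $u_i-u_j$. Hence $\cA$ maps $\cS^{(N)}$ to itself and lowers the degree by at least two. The operator $\cE$ multiplies homogeneous polynomials of degree $n$ by $n$.

\medskip

\noindent\textbf{Proof of Theorem \ref{main_thm}. Step 1.} We first intertwine the generators. Let $\cH^{(N)}_n$ be the orthogonal complement of $\cS^{(N)}_{n-1}$ in $\cS^{(N)}_n$ with respect to $\langle\cdot,\cdot\rangle_N$. The spaces $\cH^{(N)}_n$, $n\ge0$, span $\cS^{(N)}$.

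In the interior of the chamber, $\tA f=\frac1{2\rho}\operatorname{div}(\rho\nabla f)$. Integrate by parts over the region where all gaps $u_{i+1}-u_i$ exceed $\varepsilon$. For $f,g\in\cS^{(N)}$ the boundary terms are $O(\varepsilon^\beta)$, so letting $\varepsilon\downarrow0$ gives $\langle\tA f,g\rangle_N=-\frac12\int\nabla f\cdot\nabla g\,\dd\mu^{(N)}$. In particular, $\tA$ is symmetric on $\cS^{(N)}$. If $h\in\cH^{(N)}_n$, then $q:=\tA h+\frac n2h$ lies in $\cS^{(N)}_{n-1}$, and hence so does $\tA q+\frac n2q$. It follows that $\langle q,q\rangle_N=\langle h,\tA q+\frac n2q\rangle_N=0$. Thus, in every dimension,
\begin{equation}\label{eq:eigen}
\tA h=-\frac n2\,h,\quad h\in\cH^{(N)}_n.
\end{equation}

Now take $h\in\cH^{(k)}_n$. By Proposition \ref{prop:degree}(a), $Lh\in\cS^{(k+1)}_n$. By \eqref{eq:adjoint} and Proposition \ref{prop:degree}(b), $\langle Lh,g\rangle_{k+1}=\langle h,L^*g\rangle_k=0$ for all $g\in\cS^{(k+1)}_{n-1}$. Therefore
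\begin{equation}\label{eq:chaos}
L\,\cH^{(k)}_n\subseteq\cH^{(k+1)}_n.
\end{equation}
Together, \eqref{eq:eigen} and \eqref{eq:chaos} give $L\tA^{(k)}=\tA^{(k+1)}L$ on $\cS^{(k)}$. Proposition \ref{prop:degree}(a) also gives $L\cE^{(k)}=\cE^{(k+1)}L$. Consequently,
\begin{equation}\label{eq:gen}
L\,\cA^{(k)}f=\cA^{(k+1)}Lf,\quad f\in\cS^{(k)}.
\end{equation}

\medskip

\noindent\textbf{Step 2.} We pass to the semigroups. Since the drift in \eqref{eq:DBM} is integrable, $X$ spends zero time on the boundary of the chamber, and It\^o's formula reads $\dd F(X)=\cA F(X)\,\dd t+\nabla F(X)\cdot\dd B$ for smooth symmetric $F$. Take $V(u):=\sum_i\cosh u_i$. By the mean value theorem, $(\sinh a-\sinh b)/(a-b)\le\cosh a+\cosh b$, whence $\cA V\le C_NV$ with $C_N:=\frac12+\theta(N-1)$. So $e^{-C_Nt}\,V(X(t))$ is a nonnegative local supermartingale, and
\begin{equation}\label{eq:exp}
P^{(N)}(t)\,V\le e^{C_Nt}\,V.
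\end{equation}
Every polynomial is bounded in absolute value by a multiple of $V$. For $f\in\cS^{(N)}$ the stochastic integral in It\^o's formula is therefore a martingale, and
\begin{equation}\label{eq:dynkin}
P^{(N)}(t)f=f+\int_0^tP^{(N)}(s)\,\cA f\,\dd s.
\end{equation}
As $\cA$ lowers degrees, iterating \eqref{eq:dynkin} ends in the finite sum $P^{(N)}(t)f=\sum_{m\ge0}\frac{t^m}{m!}\,\cA^mf$. Applying \eqref{eq:gen} to each term, we obtain
\begin{equation}\label{eq:poly}
L\,P^{(k)}(t)f=P^{(k+1)}(t)\,Lf,\quad f\in\cS^{(k)}.
\end{equation}

\medskip

\noindent\textbf{Step 3.} It remains to identify the measures. Fix $x\in\cW^{(k+1)}$ and $t\ge0$, and let $\nu_1,\nu_2$ be the two sides of \eqref{eq:main} at $x$. The inequalities $x_i\le y_i\le x_{i+1}$ imply $LV\le2V$, so both measures integrate $V$ by \eqref{eq:exp}. Let $Z_1,Z_2$ be samples from $\nu_1,\nu_2$ with their coordinates put in uniformly random order. The mean of a polynomial in $Z_l$ is the $\nu_l$-integral of its symmetrization, so $Z_1$ and $Z_2$ have the same moments by \eqref{eq:poly}. For $a\in\rr^k$, the functions $s\mapsto\E[e^{\mathrm is\,a\cdot Z_l}]$, $l=1,2$, are analytic in a strip around the real axis, because $\E[V(Z_l)]<\infty$. They have the same Taylor series at $0$ and hence the same value at $s=1$. Thus $Z_1$ and $Z_2$ are equal in law, and sorting their coordinates gives $\nu_1=\nu_2$. \ep

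\section{The Ornstein-Uhlenbeck case}\label{sec:OU}

The algebra needed here was already done in Step 1.

\medskip

\noindent\textbf{Proof of Proposition \ref{prop_OU}.} Since $\cE V=\sum_iu_i\sinh u_i\ge0$, we have $\tA V\le C_NV$. Hence \eqref{eq:exp} and \eqref{eq:dynkin} hold with $Q$ and $\tA$ in place of $P$ and $\cA$, by the same proofs. For $h\in\cH^{(N)}_n$, \eqref{eq:eigen} turns \eqref{eq:dynkin} into a scalar linear equation, whose solution is $Q^{(N)}(t)h=e^{-nt/2}h$. In view of \eqref{eq:chaos},
\[
L\,Q^{(k)}(t)h=e^{-nt/2}\,Lh=Q^{(k+1)}(t)\,Lh,\quad h\in\cH^{(k)}_n.
\]
By linearity, \eqref{eq:poly} holds for $Q$. Step 3 used no property of the semigroups other than \eqref{eq:exp} and \eqref{eq:poly}, so it completes the proof. \ep

\end{document}
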